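# A short proof of the finite satisfiability theorem for GF² with transitive guards

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kieroński and Tendera proved that finite satisfiability for the two-variable guarded fragment is 2ExpTime-complete with transitive guards and NExpTime-complete with equivalence guards, and they bounded the size of finite models. We give a short, self-contained proof. We treat each transitive relation separately, define its order by comparing labels, and glue the resulting structures along lines of different slopes. One homogeneous linear system then gives both algorithms and the doubly exponential size bound.

## 1. The theorem and what is new

Signatures consist of unary and binary relation symbols, and equality is allowed. The formulas of GF² use only the variables $x,y$. They are built from atoms by Boolean connectives and by quantifications $\exists u(\zeta\wedge\chi)$ and $\forall u(\zeta\to\chi)$. The *guard* $\zeta$ is an atom containing $u$ and all free variables of $\chi$. The trivial guard $u=u$ may be omitted and does not count as a use of equality.

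Any number of binary symbols may be *special*. Each special symbol is declared to be a transitive relation, a preorder, a partial order, an equivalence, or a partial equivalence (symmetric and transitive). Models must respect these declarations.

In *GF² with special guards*, special symbols occur only in guards. As in [KT18], we also allow the guards $Sxy\wedge Syx$, $Sxy\wedge\neg Syx$ and $Syx\wedge\neg Sxy$ for special $S$.

**Theorem.** Let $\varphi$ range over sentences of GF² with special guards.

* **(A)** Finite satisfiability is in 2ExpTime. If $\varphi$ has a finite model, it has one of size $2^{2^{O(|\varphi|)}}$.
* **(B)** If all special symbols are equivalences or partial equivalences, finite satisfiability is in NExpTime.
* **(C)** If all special symbols are equivalences, and $\varphi$ is satisfiable and does not use equality, then $\varphi$ has a model of size $2^{O(|\varphi|)}$.
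* **(D)** The complexity bounds in (A) and (B) are tight, already for one special symbol and without equality.

### Previous work

Parts (A)–(C) are the main results of Kieroński and Tendera [KT18]. Their construction for (C) gives size $2^{O(k|\varphi|)}$ for $k$ equivalences. The lower bounds are due to Kieroński [K05, K06]. Unrestricted satisfiability was settled in [ST04, K05, K06].

The proof in [KT18] is the simplest one I know of. Kieroński and Rudolph [KR21] extend (A) to more variables, using the two-variable theorem as a black box; see also [KRŠ26]. Fiuk's simple proof of the finite model property [F26] concerns guarded logic without transitivity.

The proof in [KT18] first handles the cliques of all relations together. It uses truncated counting types, "royal" types and $k$-dimensional grids. Copies of these grids are then placed on a cylinder, joined by witness edges and closed transitively. An analysis of paths shows that the closures of different relations do not collide. A separate alternating algorithm gives the 2ExpTime bound.

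### What is new

The contribution is the proof, which rests on three changes.

1. **Relations are combined last.** It suffices to build one structure for each special relation, all with the same number of elements of each 1-type. A short lemma glues them in two dimensions. This also gives the better bound in (C).
2. **No transitive closure is taken.** Each clique gets a label, and the order between cliques is an explicit strict partial order on labels. The cylinder and the path analysis disappear.
3. **One linear system characterises finite satisfiability** for all five kinds of relation. Truncation, royal types, reductions between the variants and the alternating algorithm disappear.

Several ingredients are inherited, and are proved again here.

* Linking each pair of elements by at most one special relation comes from [ST04].
* Shrinking and enlarging cliques (Lemma 3) follows [GKV97, KO12, KT18].
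* Recording the types above and below a clique, and choosing extremal witnesses, come from [KT18].
* Cyclic choice of witnesses comes from [GKV97].
* Homogeneous systems with conditions on supports are standard in finite model reasoning [C96, LST05, P07].

For (A)–(C) we use only three outside facts: Cramer's rule, polynomial-time linear programming [Kh79], and Carathéodory's theorem. The last says that a nonnegative combination of vectors is a nonnegative combination of a linearly independent subset of them.

## 2. Normal form

Let $S_1,\dots,S_{k-1}$ be the special symbols of $\varphi$, and let $S_k$ be a fresh equivalence symbol. A *normal sentence* has the form
$$\psi=\forall x\forall y\,\upsilon\ \wedge\ \bigwedge_{j=1}^m\forall x\exists y\,\omega_j\qquad(m\ge2),$$
where $\upsilon$ and the $\omega_j$ are quantifier-free. Each $j$ has a *colour* in $\{1,\dots,k\}$, and we require:

* **(N1)** $\upsilon$ is a conjunction of formulas in $x$ alone and of implications $\zeta\to\chi$. Here $\zeta$ is a guard containing both variables, and every special symbol of $\chi$ occurs in $\zeta$.
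* **(N2)** If $j$ has colour $i$, then $\omega_j$ implies $x=y\vee S_ixy\vee S_iyx$.
* **(N3)** If $j$ has colour $i$, then $\omega_j$ contains no atom $S_lxy$ or $S_lyx$ with $l\ne i$.

In a model of $\psi$, the $S_i$ are only required to be transitive.

**Lemma 1.** From $\varphi$ one can compute, in exponential time, a list of normal sentences of $O(|\varphi|)$ symbols each, with the following properties. Every model of a listed sentence is a model of $\varphi$. Every model of $\varphi$ expands, by first-order definable relations, to a model of a listed sentence.

*Proof.* Write $\forall$ as $\neg\exists\neg$. Repeatedly take an innermost quantified subformula. Up to swapping the variables, it is $\exists y(\zeta\wedge\chi)$.

If $\zeta$ contains $x$, replace the subformula by a fresh atom $Px$ and record
$$\forall x\forall y\,(\zeta\to(\chi\to Px)),\qquad \forall x\exists y\,\big((x=y\wedge\neg Px)\vee(\zeta'\wedge\chi)\big).$$
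If $\zeta$ uses $S_i$, then $\zeta'=\zeta$ and the colour is $i$. Otherwise $\zeta'=S_kxy\wedge\zeta$ and the colour is $k$.

If $\zeta$ does not contain $x$, the subformula is a sentence, and we branch. Either replace it by $\bot$ and record $\forall y\neg(\zeta\wedge\chi)$, with $y$ renamed to $x$. Or replace it by $\top$ and record $\forall x\exists y(S_kxy\wedge\zeta\wedge\chi)$, with colour $k$.

Keep the branches on which $\varphi$ finally evaluates to $\top$. On each, also record the declared properties among $S_ixx$, $S_ixy\to S_iyx$ and $S_ixy\to(S_iyx\to x=y)$, universally quantified. Pad with $\forall x\exists y\,(x=y)$ so that $m\ge2$.

The conjunction of the recorded sentences is normal and implies $\varphi$. Conversely, given a model of $\varphi$, interpret $S_k$ as the full relation and each $P$ by the formula it replaces, and follow the branch of correct truth values. ∎

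From now on fix a normal sentence $\psi$.

## 3. One relation at a time

The *type* of an element $a$ is the isomorphism type of the substructure on $\{a\}$. There are $N=2^{O(|\varphi|)}$ types. For $a\ne b$, we write $\mathrm{tp}(a,b)$ for the isomorphism type of the ordered pair.

Let $\#_\alpha A$ be the number of elements of type $\alpha$ in a structure $A$. The vector $(\#_\alpha A)_\alpha$ is the *census* of $A$, and $\mathrm{types}(A)$ is its support.

A pair of distinct elements is *blank* if no binary relation joins them in either direction. The truth of $\forall x\forall y\,\upsilon$ depends only on substructures with at most two elements. Moreover, (N1) gives:

> $(*)$ A blank pair satisfies $\forall x\forall y\,\upsilon$ if each of its two elements does.

Call $b$ a *$j$-witness* for $a$ if $\omega_j(a,b)$ holds.

* An *$i$-frame* is a nonempty structure satisfying $\forall x\forall y\,\upsilon$ in which $S_i$ is transitive and no other special relation joins distinct elements.
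* A *need* of an $i$-frame is a pair $(\alpha,j)$, with $j$ of colour $i$, such that some element of type $\alpha$ has no $j$-witness in the frame.
* An *$i$-layer* is an $i$-frame without needs.

**Lemma 2.**

(a) Every model of $\psi$ yields, for each $i$, an $i$-layer with the same elements, the same types and the same $S_i$.

(b) Suppose that for each $i$ there is an $i$-layer $A_i$, and that all of them have the same census, with $n$ elements in total. Then $\psi$ has a model with $kn^2$ elements.

*Proof.* (a) Delete $S_l$ between distinct elements, for all $l\ne i$. This preserves $\upsilon$ by (N1), and it preserves witnesses of colour $i$ by (N3).

(b) Identify the domains of the $A_i$ with $\{0,\dots,n-1\}$ so that each $p$ has the same type in all of them. Take the domain $\{0,\dots,n-1\}\times\mathbb Z_{kn}$, and give $(p,z)$ the type of $p$. For each $i$ and each $c\in\mathbb Z_{kn}$, put a copy of $A_i$ on the line
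$$\{(p,\;c+ip):0\le p<n\}.$$
Leave all other pairs blank.

The lines of slope $i$ partition the domain. Lines of slopes $i\ne l$ share at most one point, because $0<|(i-l)(p-p')|<kn$ whenever $p\ne p'$. So no pair is defined twice.

The relation $S_i$ is a disjoint union of copies of $S_i^{A_i}$, so it is transitive. The universal conjunct holds by $(*)$. Every element has its witnesses of colour $i$ on its line of slope $i$. ∎

## 4. Blocks

An *$i$-block* is an $i$-frame in which $S_iab$ holds for all distinct $a,b$. In a block with at least two elements, $S_i$ is the full relation. Hence a structure is an $i$-block exactly when all its one- and two-element substructures are.

Put $s=Nm(m+1)^2$.

**Lemma 3.** Let $B$ be an $i$-block, possibly infinite.

(a) *Shrinking.* There is an $i$-block $B^\circ$ with at most $s$ elements and no needs beyond those of $B$, such that $\min(2,\#_\alpha B)\le\#_\alpha B^\circ\le\#_\alpha B$ for all $\alpha$.

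(b) *Pumping.* If $\#_\alpha B\ge2$, then $B$ can be extended by one element of type $\alpha$ to an $i$-block with no new needs.

*Proof.* (a) For each $a\in B$ and each $j$ of colour $i$, choose a $j$-witness for $a$ if $B$ has one. Let $W(a)$ be the set of chosen witnesses other than $a$.

Let $B_0$ consist of $\min(m,\#_\alpha B)$ elements of each type $\alpha$. Put $B_1=B_0\cup W(B_0)$ and $B_2=B_1\cup W(B_1)$. Then $|B_2|\le s$, and $B_2$ satisfies the required inequalities.

To obtain $B^\circ$, modify the substructure on $B_2$ as follows. For each $a\in B_2\setminus B_1$ there is a type-preserving injection $f_a\colon W(a)\to B_0$, since $|W(a)|\le m$. For each $b\in W(a)$, reset $\mathrm{tp}(a,f_a(b))$ to $\mathrm{tp}^B(a,b)$.

The result is a block, and each $a\in B_2\setminus B_1$ has a $j$-witness if it had one in $B$. We changed only pairs between $B_2\setminus B_1$ and $B_0$. Since $W(B_0)\subseteq B_1$, the elements of $B_1$ keep their chosen witnesses.

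(b) Take distinct $a,a'$ of type $\alpha$. Add $a^*$ with $\mathrm{tp}(a^*,a)=\mathrm{tp}(a',a)$ and $\mathrm{tp}(a^*,b)=\mathrm{tp}(a,b)$ for all $b\ne a$. The result is a block. A witness $b\ne a$ for $a$ also serves $a^*$. If $a$ is its own witness, so is $a^*$. ∎

## 5. The linear system

An *$i$-arrow from $\alpha$ to $\beta$* is a two-element $i$-frame with a *tail* $a$ of type $\alpha$ and a *head* $b$ of type $\beta$, such that $S_iab\wedge\neg S_iba$.

An *$i$-tile* is a triple $t=(B_t,U_t,r_t)$, where:

* $B_t$ is an $i$-block with at most $s$ elements, taken up to isomorphism;
* $U_t$ is a set of types, and there is an $i$-arrow from every type in $\mathrm{types}(B_t)$ to every type in $U_t$;
* $r_t\in\{-N,\dots,N\}$.

Think of $U_t$ as the types allowed above the block, and of $r_t$ as its height. For $i$-tiles define
$$t\prec t'\iff r_t<r_{t'}\ \text{ and }\ \mathrm{types}(B_{t'})\cup U_{t'}\subseteq U_t .$$
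This is a strict partial order.

Let $(\alpha,j)$ be a need of $B_t$. An $i$-tile $t'$ *supplies* this need of $t$ if, for some $\beta\in\mathrm{types}(B_{t'})$, either

* $t\prec t'$, and in some $i$-arrow from $\alpha$ to $\beta$ the head is a $j$-witness for the tail; or
* $t'\prec t$, and in some $i$-arrow from $\beta$ to $\alpha$ the tail is a $j$-witness for the head.

The system $\Sigma$ has variables $V_\alpha$ for the common census, $X_{i,t}$ for the number of copies of the $i$-tile $t$, and $Y_{i,\alpha}$ for the number of pumped elements. For all $i$ and $\alpha$ it has the equation
$$V_\alpha=Y_{i,\alpha}+\sum_{t}X_{i,t}\cdot\#_\alpha B_t.\tag{E}$$
It also has the following rules.

* **(R1)** For all $i,\alpha$: if $Y_{i,\alpha}>0$, then $X_{i,t}>0$ for some $t$ with $\#_\alpha B_t\ge2$.
* **(R2)** For every $i$-tile $t$ and every need of $B_t$: if $X_{i,t}>0$, then $X_{i,t'}>0$ for some $t'$ supplying this need.

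A *solution* is a nonzero vector of natural numbers satisfying (E), (R1) and (R2). By (E), every solution has $V\ne0$.

**Proposition 4.** If $\psi$ has a finite model, then $\Sigma$ has a solution. If $\Sigma$ has a solution with $\sum_\alpha V_\alpha=n$, then $\psi$ has a model with $k(2m+1)^2n^2$ elements.

*Proof.* **From a model to a solution.** Let $V$ be the census of the model. Fix $i$ and take the $i$-layer of Lemma 2(a).

The relation $a=b\vee(S_iab\wedge S_iba)$ is an equivalence, and its classes are blocks. Write $a<b$ for $S_iab\wedge\neg S_iba$. This is a strict partial order, and whether $a<b$ depends only on the classes of $a$ and $b$.

For a class $D$, let $U(D)$ and $L(D)$ be the sets of types occurring strictly above and strictly below $D$. Put
$$t(D)=\big(D^\circ,\ U(D),\ |L(D)|-|U(D)|\big).$$
This is a tile, since each pair $a<b$ forms an arrow. Let $X_{i,t}$ be the number of classes $D$ with $t(D)=t$, and let $Y_{i,\alpha}=\sum_D(\#_\alpha D-\#_\alpha D^\circ)$. Lemma 3(a) gives (E) and (R1), and also $\mathrm{types}(D^\circ)=\mathrm{types}(D)$.

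For (R2), let $(\alpha,j)$ be a need of $D^\circ$. It is also a need of $D$. So some $a\in D$ of type $\alpha$ has a $j$-witness $b\notin D$, say of type $\beta$. By (N2), either $a<b$ or $b<a$.

* Suppose $a<b$. By finiteness, choose a maximal element of type $\beta$ above $a$, and let $D'$ be its class. Then $\mathrm{types}(D')\cup U(D')\subseteq U(D)$ and $L(D)\subseteq L(D')$. Also $\beta\in U(D)\setminus U(D')$. Hence $t(D)\prec t(D')$.
* Suppose $b<a$. Choose a minimal element of type $\beta$ below $a$, and let $D'$ be its class. Then $\mathrm{types}(D)\cup U(D)\subseteq U(D')$ and $L(D')\subseteq L(D)$. Also $\beta\in L(D)\setminus L(D')$. Hence $t(D')\prec t(D)$.

In both cases the arrow on $\{a,b\}$ shows that $t(D')$ supplies the need.

**From a solution to a model.** By Lemma 2(b), it suffices to build an $i$-layer with census $(2m+1)V$ for each $i$.

For each $i$-tile $t$, take $X_{i,t}$ disjoint copies of $B_t$ and label them $t$. Using (R1) and Lemma 3(b), add $Y_{i,\alpha}$ elements of each type $\alpha$. By (E), the resulting family of blocks has census $V$. A block labelled $t$ has the same set of types as $B_t$ and no further needs. Take $2m+1$ copies of this family, indexed by $\mathbb Z_{2m+1}$.

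Let $a,b$ lie in different blocks, labelled $t,t'$, in the same copy or in different copies. If $t\prec t'$, join them by an arrow with tail $a$ and head $b$. Such an arrow exists because the type of $b$ is in $U_t$. If neither $t\prec t'$ nor $t'\prec t$, leave the pair blank.

Between different blocks, $S_i$ now holds exactly when the labels are related by $\prec$. Since $\prec$ is a strict partial order and $S_i$ is transitive in each block, $S_i$ is transitive. By $(*)$ we have an $i$-frame, whichever arrows are used.

It remains to choose the arrows so that all witnesses exist. Suppose $j$ has colour $i$, and an element $a$ in copy $c$ has no $j$-witness in its own block. By (R2), the corresponding need is supplied by a tile $t'$ with $X_{i,t'}>0$, through some type $\beta$ and some arrow. Let $a$ pick an element $b$ of type $\beta$ in a block labelled $t'$ in copy $c+j$, and use that arrow on $\{a,b\}$. Its direction agrees with $\prec$, by the definition of supplying.

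No pair is used twice. For different $j$, the element $a$ picks in different copies. Two elements cannot pick each other, because $j+j'\not\equiv0\pmod{2m+1}$ for $1\le j,j'\le m$. So the frame is a layer. ∎

## 6. Proof of (A), (B) and (C)

Write the equations (E) as $Mz=0$. The integer matrix $M$ has $d=kN$ rows, and its entries have absolute value at most $s$. Both $d$ and $s$ are $2^{O(|\varphi|)}$.

A tile is described by $2^{O(|\varphi|)}$ bits. So $\Sigma$ has $2^{2^{O(|\varphi|)}}$ variables, and exhaustive search constructs it in doubly exponential time. Each rule has the form "if $z_p>0$, then $z_q>0$ for some $q\in Q$", which we write $p\Rightarrow Q$.

### The algorithm for (A)

Start with the set $Z$ of all variables. As long as possible, delete a variable $p\in Z$ for which one of the following holds:

* some rule $p\Rightarrow Q$ has $Q\cap Z=\emptyset$;
* there is no rational $z\ge0$ with $Mz=0$, $z_p\ge1$ and $\operatorname{supp}z\subseteq Z$.

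Accept if the final $Z$ is nonempty. The second test is a linear program, so the running time is polynomial in the size of $\Sigma$.

By induction, no variable in the support of a solution is ever deleted. Conversely, suppose the final $Z$ is nonempty. For each $p\in Z$ the second test provides a vector. Add these vectors and clear denominators. The result has support exactly $Z$, so it satisfies all the rules. Thus the algorithm accepts exactly when $\Sigma$ has a solution. By Lemma 1 and Proposition 4, finite satisfiability is in 2ExpTime.

### The size bound in (A)

Let $z$ be a solution. Choose a nonempty set $K\subseteq\operatorname{supp}z$ that meets $Q$ for every rule $p\Rightarrow Q$ with $z_p>0$. Let $e$ be the indicator vector of $K$.

The vector $z-e$ is a nonnegative solution of $Mw=-Me$. By Carathéodory's theorem, there is a nonnegative solution $w$ with $\operatorname{supp}w\subseteq\operatorname{supp}z$ that uses linearly independent columns. In particular, $w$ has at most $d$ nonzero entries.

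Apply Cramer's rule to a nonsingular square submatrix on these columns. The entries of $Me$ have absolute value at most $s|K|$. So there is a positive integer $\Delta\le d!\,s^d$ such that $\Delta w$ is integral, with entries at most $|K|\,d!\,s^d$. (If $w=0$, take $\Delta=1$.)

Put $z'=\Delta(e+w)$. Then $Mz'=0$ and $K\subseteq\operatorname{supp}z'\subseteq\operatorname{supp}z$. By the choice of $K$, the vector $z'$ is a solution, and
$$|\operatorname{supp}z'|\le|K|+d,\qquad \max_p z'_p\le(|K|+1)\,d!\,s^d.\tag{$\dagger$}$$
The last bound is $2^{2^{O(|\varphi|)}}$, so Proposition 4 completes the proof of (A). ∎

### Proof of (B)

Here $\upsilon$ says that every $S_i$ is symmetric, so there are no arrows. Every tile therefore has $U_t=\emptyset$, and (R2) just says that the tiles used have no needs.

Only the $d$ rules (R1) constrain the choice of $K$, so we can take $|K|\le d$. By $(\dagger)$, if $\Sigma$ has a solution, it has one with at most $2d$ nonzero values, each of exponentially many bits.

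Guess $\psi$ from the list of Lemma 1, and guess these variables, their tiles and their values. Check that the tiles are valid and have no needs, and check (E) and (R1). This takes exponential time. ∎

### Proof of (C)

Let $A$ be a model of $\varphi$, possibly infinite. Pull all its relations back along the projection $A\times\{0,1\}\to A$. Since $\varphi$ does not use equality, this gives another model of $\varphi$. The twins $(a,0)$ and $(a,1)$ are related by every equivalence, and an automorphism swaps them. Expand this model by Lemma 1 to a model of some $\psi$. The new relations are definable, so twins still have the same type.

Let $\Theta$ be the set of realised types, and fix $i$. In the $i$-layer of Lemma 2(a), each $S_i$-class is a block. It has no needs by (N2), and each of its types occurs in it at least twice.

For each $\alpha\in\Theta$, choose a class containing $\alpha$ and shrink it. Disjoint copies of these blocks have at most $Ns$ elements in total. Pump them until each type in $\Theta$ occurs exactly $Ns$ times in total. With blank pairs between the blocks, this is an $i$-layer.

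Its census does not depend on $i$. So Lemma 2(b) gives a model with at most $k(N^2s)^2=2^{O(|\varphi|)}$ elements. ∎

## 7. The lower bounds (D)

These bounds are due to Kieroński [K05, K06]. We include reductions for completeness.

### One equivalence or partial equivalence

Consider equality-free sentences $\forall x\forall y\,\chi_0\wedge\bigwedge_{j=1}^m\forall x\exists y\,\chi_j$, with $m\ge1$ and all $\chi_j$ quantifier-free. Their satisfiability problem is NExpTime-hard and coincides with finite satisfiability [Fü84, GKV97].

Replace $\chi_0$ by $Exy\to\chi_0$, and each other $\chi_j$ by $Exy\wedge\chi_j$. A model of the old sentence satisfies the new one when $E$ is the full relation. In a model of the new sentence, $E$ is an equivalence, and each class satisfies the old sentence.

### One transitive relation, preorder or partial order

We use 2ExpTime = AExpSpace [CKS81]. Take an alternating machine that uses $2^\ell$ cells, with $\ell$ polynomial in the input length. Assume that it halts on every branch, and that non-halting configurations have two successors, numbered $0$ and $1$.

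Write configurations as words, with the state attached to the scanned letter. The *window* at position $p$ consists of the letters at $p-1,p,p+1$, with end markers beyond the tape. The $p$-th letter of successor $b$ is a function $f_b$ of this window.

Using unary predicates, let every element encode a position $p<2^\ell$ in binary, a window, and a tag $(q,h,b)$. Here $q$ is a state, $h\in\mathbb Z_4$, and $b\in\{0,1,\mathrm{root}\}$. Call $y$ a *neighbour* of $x$ if either $h(y)$ is odd and $Txy$ holds, or $h(y)$ is even and $Tyx$ holds. The following conditions can be written in polynomial size, without equality and with $T$ only in guards.

1. Some element has position $0$ and $b=\mathrm{root}$. Every element with $b=\mathrm{root}$ carries the window of the initial configuration at its position.
2. Every element with $p<2^\ell-1$ has a neighbour with position $p+1$, the same tag, and a correctly overlapping window. Windows at the two end positions carry the end markers.
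3. Every element with $p=0$ and universal (existential) state has, for each (some) $b'\in\{0,1\}$, a neighbour with position $0$ and a tag of the form $(q',h+1,b')$.
4. The state $q$ is never rejecting, and any state attached to the middle letter of the window equals $q$.
5. Suppose $Txy$ or $Tyx$ holds, the positions of $x$ and $y$ agree, $h(y)=h(x)+1$, and $b(y)\in\{0,1\}$. Then the middle letter of $y$ is $f_{b(y)}$ of the window of $x$.

In a model, condition 2 extends each element at position $0$ to a chain spelling a word. The chain ascends if $h$ is odd and descends if $h$ is even. For two chains joined by condition 3, transitivity puts the whole even chain below the whole odd chain. So by condition 5 they spell successive configurations. Since all branches halt, conditions 1, 3 and 4 give an accepting computation tree.

Conversely, given an accepting tree, take one such chain for each node, with $h$ its depth modulo $4$. Put each even chain below the chains of its parent and its children, and add loops. This is a finite partial order satisfying conditions 1–5. ∎

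## 8. One transitive relation outside guards

It is also observed in [KT18] that finite satisfiability stays in 2ExpTime when there is a single transitive symbol $S_1$, allowed anywhere in the formula. The same proof covers this case. After Section 2, the restriction to guards was used only through $(*)$, (N2) and Lemma 2(a), so it suffices to secure these three facts.

Apply Lemma 1 with $S_1$ treated as an ordinary symbol and $S_2$ as the fresh equivalence. Replace $S_2xy$ by $\top$ in each $\omega_j$; the sentence still implies $\varphi$. Put $\lambda=S_1xy\vee S_1yx$. Using a fresh unary symbol $Q_j$, replace $\forall x\exists y\,\omega_j$ by
$$\forall x\exists y\,\big((x=y\wedge\neg Q_jx)\vee(\lambda\wedge\omega_j)\big)\quad\text{of colour }1,$$
$$\forall x\exists y\,\big((x=y\wedge Q_jx)\vee(S_2xy\wedge\neg\lambda\wedge\omega_j)\big)\quad\text{of colour }2.$$
Together these imply the old conjunct. Conversely, a model of $\varphi$ satisfies them when $S_2$ is full and $Q_j$ marks the elements having a $j$-witness that satisfies $\lambda$.

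Properties $(*)$ and (N2) hold as before. For Lemma 2(a), obtain the 1-layer by deleting $S_2$ between distinct elements. Obtain the 2-layer by deleting every binary relation except $S_2$ between distinct elements that satisfy $\lambda$. Both operations preserve $\upsilon$ and the witnesses of the relevant colour. Hence (A) holds for this logic too.
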